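\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RP{\mathbb{RP}}
\def\R{\mathbb R}
\def\e{\epsilon}
\def\G{\Gamma}
\def\al{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[Pentagram maps and AGD flows by interpolation]{On continuous limits of generalized pentagram maps: AGD flows by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mar\'i Beffa's theorem that the second AGD flow in $\RP^m$ is discretized by intersecting a line with a hyperplane. On a short arc of a curve, the equation of a hyperplane is close to a polynomial with known roots, so the point of intersection can be written down. One more term of the same approximation gives her discretizations of the third flow in $\RP^3$ and $\RP^4$, without a computer search, and extends them to every $m\ge3$.
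\end{abstract}

\maketitle

\section{Introduction}

The pentagram map of Schwartz \cite{S} replaces each vertex $x_n$ of a planar polygon by the point where the diagonals $\overline{x_{n-1}x_{n+1}}$ and $\overline{x_nx_{n+2}}$ cross. Ovsienko, Schwartz and Tabachnikov \cite{OST} proved that it is completely integrable and that its continuous limit is the Boussinesq equation. That equation is the case $m=r=2$ of the Adler--Gel'fand--Dickey (AGD) flows, which act on operators with periodic coefficients
\begin{equation}\label{L}
L=D^{m+1}+k_{m-1}D^{m-1}+\dots+k_1D+k_0,\qquad D=d/dx,
\end{equation}
and have the Hamiltonians
\begin{equation}\label{H}
\mathcal H_r(L)=\int_{S^1}\res\big(L^{r/(m+1)}\big)\,dx .
\end{equation}

Mar\'i Beffa \cite{MB} asked which of these flows are limits of maps that intersect subspaces spanned by vertices of a polygon in $\RP^m$. Her main result, Theorems 4.1 and 4.2 there, is that a line and a hyperplane give the flow $r=2$ in every dimension. She also treated $r=3$, using three planes in $\RP^3$ and a plane and two hyperplanes in $\RP^4$. She conjectured that an $(r-1)$-dimensional subspace and $r-1$ hyperplanes suffice in general.

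Khesin and Soloviev \cite{KS1,KS2} obtained the flow $r=2$ from envelopes of hyperplanes, and Izosimov and Khesin \cite{IK} applied this to long-diagonal maps. The closest work to ours is that of Nackan and Speciel \cite{NS}. They obtain the flow $r=2$ for suitably centered intersections of subspaces of any dimensions, give more examples with $r=m=3$, and argue heuristically against the full conjecture. In \cite{MB,KS1,NS} the new curve is expanded in a small parameter with unknown coefficients, which are then extracted from determinants or wedge products that express the incidences.

Here we have no such unknowns. A hyperplane through $m$ nearby vertices restricts to the curve as the polynomial with those $m$ roots, up to a second order error (Lemma \ref{hyp}). Its intersection with a chord is then an explicit weighted mean of two vectors, and Taylor's formula of order two gives the limit in all dimensions at once. The argument also proves that the intersection and its expansion exist. The only result we quote about AGD flows is their classical Lax form and integrability.

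Section 2 contains three short lemmas, and section 3 looks at the planar map. The main theorem is proved in section 4.1. In section 4.2 we derive a single formula for third order limits. It yields the theorems of \cite{MB} in $\RP^3$ and $\RP^4$, and the case $r=3$ of the conjecture for all $m\ge3$, which we have not found in the literature for $m\ge5$. We claim nothing for $r\ge4$.

References to \cite{MB} are to the arXiv version of March 2011, whose formulas need three corrections. First, the expansion in its Theorem 4.1 requires a translation of the parameter unless the hyperplane is balanced, in a sense made exact in section 4.1. The need for such centering is known from \cite{NS}. Second, the sign of $k_{m-1}$ in its Theorems 4.1 and 4.2 belongs to the convention $\G^{(m+1)}=\sum k_i\G^{(i)}$ used in that proof, and is reversed in the convention (\ref{L}). Third, the coefficient $27/5$ given for the third flow in $\RP^4$ should be $3/5$. Our construction realizes both values.

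\section{Projective curves and the AGD flows}

\subsection{Hyperplanes and normalized lifts}

Let $m\ge2$, and write $W(G)=\det(G,G',\dots,G^{(m)})$ for a curve $G$ in $\R^{m+1}$. Let $\gamma$ be a smooth nondegenerate curve in $\RP^m$ with a \emph{normalized} lift $\G$, meaning that $W(\G)=1$. Then $L\G=0$ for a unique operator (\ref{L}), whose coefficients are the Wilczynski invariants of $\gamma$. They are periodic when $\gamma$ has a monodromy. The term $D^m$ is absent because $W(\G)$ is constant.

Throughout, $x$ and $s$ range over bounded intervals and $\e$ is small. The symbol $O(\e^j)$ stands for $\e^j$ times a function that is smooth in all its variables, also at $\e=0$. Such terms may be differentiated in $x$.

Two classical facts lie behind the next lemma: hyperplanes correspond to solutions of $Ly=0$ (see \cite{W}), and on a short interval these solutions interpolate as polynomials do (see \cite{C}).

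\begin{lemma}\label{hyp}
Let $B$ be a set of $m$ numbers and $p(s)=\prod_{z\in B}(s-z)$. For small $\e\ne0$, the vectors $\G(x+z\e)$, $z\in B$, span the kernel of a linear form $\xi=\xi_{x,\e}$ such that
\[
f(s):=\xi\big(\G(x+s\e)\big)=p(s)+O(\e^2).
\]
\end{lemma}

\begin{proof}
For $\e\neq0$, the map $\xi\mapsto f$ identifies linear forms with the solutions of
\begin{equation}\label{scaled}
f^{(m+1)}+\e^2k_{m-1}(x+s\e)f^{(m-1)}+\dots+\e^{m+1}k_0(x+s\e)f=0 .
\end{equation}
The coefficients differ by $O(\e^2)$ from those of $f^{(m+1)}=0$. By smooth dependence on parameters, there is a basis of solutions $s^j+O(\e^2)$, $0\le j\le m$. Fix $s_0\notin B$. The values of this basis on $B\cup\{s_0\}$ form a Vandermonde matrix plus $O(\e^2)$. Hence exactly one solution agrees with $p$ at these $m+1$ points, and it equals $p+O(\e^2)$. Invertibility of the matrix also shows that the $m+1$ corresponding vectors $\G(x+z\e)$ are independent.
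\end{proof}

The next calculation is the usual normalization step \cite{MB,KS1}. For a vector function $V(x)$, expand $V^{(j)}$ in the basis $\G,\dots,\G^{(m)}$, take the coefficient of $\G^{(j)}$, and let $\tr V$ be the sum of these coefficients for $0\le j\le m$.

\begin{lemma}\label{norm}
A curve with lift $G=\G+\e^rV+O(\e^{r+1})$, $r\geq 1$, has the normalized lift
\[
\G+\e^r\Big(V-\frac{\tr V}{m+1}\,\G\Big)+O(\e^{r+1}).
\]
Moreover $\tr\G''=-2k_{m-1}$.
\end{lemma}

\begin{proof}
Since $W(hG)=h^{m+1}W(G)$ for any function $h$, the lift $W(G)^{-1/(m+1)}G$ is normalized. By multilinearity $W(G)=1+\e^r\tr V+O(\e^{r+1})$. For $V=\G''$ only $j=m-1$ and $j=m$ contribute to the sum, and each gives $-k_{m-1}$, by $L\G=0$ and its derivative.
\end{proof}

\subsection{The AGD flows as flows of curves}

Let $Q_r$ be the differential part of the pseudo-differential operator $L^{r/(m+1)}$. We recall the following from \cite{A,D,DS}. Up to a constant rescaling of time, the Hamiltonian flow of (\ref{H}) for the AGD bracket is
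\begin{equation}\label{lax}
L_t=[Q_r,L].
\end{equation}
These flows are completely integrable: they are biHamiltonian, they commute, and all the functionals (\ref{H}) are conserved and in involution.

Write $L^{1/(m+1)}=D+\ell_1D^{-1}+\ell_2D^{-2}+\cdots$. By induction its $j$th power is $D^j+j\ell_1D^{j-2}+\big(j\ell_2+\binom j2\ell_1'\big)D^{j-3}+\cdots$. The case $j=m+1$ determines $\ell_1$ and $\ell_2$, and the cases $j=2,3$ then give
\begin{align}
Q_2&=D^2+\frac2{m+1}k_{m-1},\label{Q2}\\
Q_3&=D^3+\frac3{m+1}\Big(k_{m-1}D+k_{m-2}+\big(1-\tfrac m2\big)k_{m-1}'\Big).\label{Q3}
\end{align}
As in \cite{KS1}, we pass from curves to operators through the Lax form.

\begin{lemma}\label{real}
If a family of normalized lifts satisfies $\G_t=Q_r\G$, then its invariants satisfy (\ref{lax}). That is, $\G_t=Q_r\G$ is the projective realization of the $r$th AGD flow.
\end{lemma}

\begin{proof}
Differentiating $L\G=0$ in $t$ gives $(L_t-[Q_r,L])\G=0$. This operator has order less than $m$, because $[Q_r,L]=[Q_r-L^{r/(m+1)},L]$ and $Q_r-L^{r/(m+1)}$ has negative order. It therefore vanishes, since $\G,\dots,\G^{(m)}$ are independent.
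\end{proof}

\section{The planar map}

We first fix notation for all dimensions. For a set $B$ of integers, $\langle B\rangle$ denotes the projective span of the vertices $x_{n+z}$, $z\in B$. Let $T(x_n)$ be an intersection of such spans. To take the continuous limit we put $x_{n+z}=\gamma(x+z\e)$, call the resulting point $\gamma_\e(x)$, and let $\G_\e$ be the normalized lift of $\gamma_\e$ close to $\G$. We say that $T$ \emph{discretizes the $r$th AGD flow, with drift $\al$}, if
\begin{equation}\label{limit}
\G_\e(x-\al\e)=\G(x)+C\e^r\,Q_r\G(x)+O(\e^{r+1})
\end{equation}
for all $\gamma$, with constants $\al$ and $C\ne0$. The time step is $C\e^r$, and the drift only translates the parameter of the new curve.

A drift is already present for the pentagram map $T(x_n)=\langle-1,1\rangle\cap\langle0,2\rangle$. On the conic $\G=(1,x,x^2/2)$ we have
\[
\tfrac14\G(x-\e)+\tfrac34\G(x+\e)=\tfrac34\G(x)+\tfrac14\G(x+2\e)=\G+\tfrac12\e\G'+\tfrac12\e^2\G''.
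\]
This vector lies over both diagonals and is normalized, so it is $\G_\e$. It has a term linear in $\e$, although $T$ is one of the maps admitted in \cite[Theorem 4.1]{MB}. After translation, $\G_\e(x-\e/2)=\G+\frac38\e^2\G''$.

The weights $\frac14,\frac34$ can be read from the polynomial $p(s)=s(s-2)$ of the second diagonal: they have sum one and satisfy $\frac14p(-1)+\frac34p(1)=0$. By Lemma \ref{hyp}, the same rule is correct up to $O(\e^2)$ for every curve and in every dimension.

\section{Generalized pentagram maps with integrable limits}

\subsection{Discretizations of the second flow in $\RP^m$}

Let $a\ne b$ be integers and let $B$ be a set of $m$ integers containing neither. Put $p(s)=\prod_{z\in B}(s-z)$, assume $p(a)\ne p(b)$, and define
\[
\al=\frac{a\,p(b)-b\,p(a)}{p(b)-p(a)},\qquad C=\frac12(\al-a)(b-\al).
\]
Since $p(a)$ and $p(b)$ are nonzero, $\al$ differs from $a$ and $b$, and so $C\ne0$.

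\begin{theorem}\label{main}
The point $T(x_n)=\langle a,b\rangle\cap\langle B\rangle$ is well defined for small $\e\ne0$, and
\[
\G_\e(x-\al\e)=\G+C\e^2\Big(\G''+\frac2{m+1}k_{m-1}\G\Big)+O(\e^3).
\]
\end{theorem}

\begin{proof}
With $f$ as in Lemma \ref{hyp}, the line meets the hyperplane in the single point with lift
\begin{equation}\label{G}
G(x)=\frac{f(b)\,\G(x+a\e)-f(a)\,\G(x+b\e)}{f(b)-f(a)} .
\end{equation}
Therefore
\[
G(x-\al\e)=w_a\,\G\big(x+(a-\al)\e\big)+w_b\,\G\big(x+(b-\al)\e\big),
\]
where $w_a+w_b=1$ and, because $f=p+O(\e^2)$,
\[
w_a=\frac{b-\al}{b-a}+O(\e^2),\qquad w_b=\frac{\al-a}{b-a}+O(\e^2).
\]
The sum $w_a(a-\al)^j+w_b(b-\al)^j$ is $O(\e^2)$ for $j=1$ and $2C+O(\e^2)$ for $j=2$. Taylor's formula gives $G(x-\al\e)=\G+C\e^2\G''+O(\e^3)$, and Lemma \ref{norm} finishes the proof.
\end{proof}

\begin{theorem}\label{integrable}
The limiting evolution $\G_t=\G''+\frac2{m+1}k_{m-1}\G$ induces on the invariants the completely integrable AGD flow with Hamiltonian $\mathcal H_2$.
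\end{theorem}

\begin{proof}
By (\ref{Q2}) the evolution is $\G_t=Q_2\G$, so Lemma \ref{real} applies.
\end{proof}

The maps of \cite[Theorem 4.1]{MB} are those with $a=-1$, $b=1$ and $B=\{0,z_1,\dots,z_{m-1}\}$, $|z_i|\ge2$. For these
\[
\rho:=-\frac{p(1)}{p(-1)}=\prod_i\frac{z_i-1}{z_i+1}>0,\qquad \al=\frac{1-\rho}{1+\rho}.
\]
In particular $p(1)\ne p(-1)$, and Theorem \ref{main} covers all of them. Call the hyperplane \emph{balanced} if $\rho=1$. In that case $\al=0$ and $C=\frac12$, which is the expansion stated in \cite{MB}. Otherwise $\G_\e=\G+\al\e\G'+O(\e^2)$ with $\al\neq0$, and the translation cannot be omitted.

Maps without drift exist in every dimension. For odd $m$, take the $z_i$ in pairs $\pm j$. For even $m\ge4$, take $-2,3,5$ together with pairs $\pm j$, $j\ge6$. For $m=2$, the map $\langle-2,1\rangle\cap\langle-1,2\rangle$ of \cite[Proposition 3.1]{MB} has $\al=0$ and $C=1$.

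Nothing is lost by assuming $p(a)\ne p(b)$. If $p(a)=p(b)$, the numerator of (\ref{G}) is $p(a)(a-b)\e\G'+O(\e^2)$, so $\gamma_\e$ does not converge to $\gamma$.

\subsection{Discretizations of the third flow}

From now on $m\ge3$. We need the next term in Lemma \ref{hyp}. Put
\[
\delta=\frac{\e^2k_{m-1}(x)}{(m+1)(m+2)}.
\]

\begin{lemma}\label{hyp2}
Let $c$ be the mean of the elements of $B$. The form $\xi$ of Lemma \ref{hyp} can be scaled so that
\[
f(s)=p(s)\big(1-\delta(s-c)^2\big)+O(\e^3).
\]
\end{lemma}

\begin{proof}
Write $f=p+\e^2g+O(\e^3)$. Then $g$ vanishes on $B$, and (\ref{scaled}) gives $g^{(m+1)}=-k_{m-1}(x)p^{(m-1)}$. Since $p-(s-c)^m$ has degree at most $m-2$,
\[
p^{(m-1)}=m!\,(s-c),\qquad \big((s-c)^2p\big)^{(m+1)}=(m+2)!\,(s-c).
\]
Thus $\e^2g+\delta(s-c)^2p$ is a polynomial in $s$ of degree at most $m$ that vanishes on $B$. It equals $\e^2h(x)p$ for some smooth $h$, and we divide $\xi$ by $1+\e^2h$.
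\end{proof}

We will intersect a plane with two hyperplanes, each passing through one of the three vertices that span the plane. The examples of \cite{MB} in $\RP^3$ have this feature, and it leaves only two terms in each incidence equation. Let $a_1,a_2,a_3$ be distinct nonzero integers. Let $Z_1,Z_2$ be sets of $m-1$ integers, possibly overlapping, that contain no $a_i$. Define
\begin{equation}\label{T3}
T(x_n)=\langle a_1,a_2,a_3\rangle\cap\langle a_1,Z_1\rangle\cap\langle a_2,Z_2\rangle
\end{equation}
and
\[
P=a_1a_2a_3,\qquad
\theta=\frac{\sum_{z\in Z_1}z-\sum_{z\in Z_2}z}{a_1-a_2},\qquad
\lambda=\frac{6(m+2+2\theta)}{m(m+1)(m+2)}.
\]

\begin{proposition}\label{third}
The point (\ref{T3}) is well defined for small $\e\ne0$. The curve $\gamma_\e$ has a lift $\G+o(\e^2)$ if and only if
\begin{equation}\label{cond}
\prod_{z\in Z_1}\frac{a_2-z}{a_3-z}=\frac{a_2}{a_3},\qquad
\prod_{z\in Z_2}\frac{a_1-z}{a_3-z}=\frac{a_1}{a_3}.
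\end{equation}
In that case
\[
\G_\e=\G+\frac P6\e^3\big(\G'''+\lambda k_{m-1}\G'+r_0\G\big)+O(\e^4),
\]
where $r_0=\frac3{m+1}(k_{m-2}+k_{m-1}')-\frac{m\lambda}2k_{m-1}'$. This limit is the third AGD flow exactly when $\theta=m^2/4-1$.
\end{proposition}

\begin{proof}
Let $p_j,c_j,f_j$ be as in Lemma \ref{hyp2} for the set $\{a_j\}\cup Z_j$. The vector $G=\sum w_i\G(x+a_i\e)$ lies over both hyperplanes if and only if
\begin{equation}\label{two}
w_2f_1(a_2)+w_3f_1(a_3)=0,\qquad w_1f_2(a_1)+w_3f_2(a_3)=0.
\end{equation}
All four coefficients are nonzero at $\e=0$. So $w$ is unique up to scale, and we take it smooth and nonzero at $\e=0$. With $\mu_j=\sum w_ia_i^j$,
\begin{equation}\label{taylor}
G=\mu_0\G+\e\mu_1\G'+\tfrac12\e^2\mu_2\G''+\tfrac16\e^3\mu_3\G'''+O(\e^4).
\end{equation}

Let $\omega_i=\prod_{j\ne i}a_j/(a_j-a_i)$ be the weights of Lagrange interpolation at $0$. Interpolating $1$, $s$, $s^2$ and $s^3-\prod(s-a_i)$ shows that $\sum\omega_ia_i^j$ equals $1,0,0,P$ for $j=0,1,2,3$. If $G$ is proportional to $\G+o(\e^2)$, then $\mu_1=\mu_2=0$ at $\e=0$, so $w|_{\e=0}$ is proportional to $\omega$. Substituting $\omega$ for $w$ and $p_j$ for $f_j$ turns (\ref{two}) into (\ref{cond}). Hence (\ref{cond}) is necessary.

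Assume now (\ref{cond}). Then (\ref{two}) has a solution $w_i=\omega_i(1+\delta h_i)+O(\e^3)$ with
\[
h_1=a_1^2-2c_2(a_1-a_3),\qquad h_2=a_2^2-2c_1(a_2-a_3),\qquad h_3=a_3^2 .
\]
This follows from Lemma \ref{hyp2}, because $h_i-(a_i-c_1)^2$ is the same for $i=2,3$, and $h_i-(a_i-c_2)^2$ is the same for $i=1,3$. Up to $O(\e^2)$, the moments $\mu_0,\mu_2,\mu_3$ are $1,0,P$. Since
\[
\omega_1a_1(a_1-a_3)=-\omega_2a_2(a_2-a_3)=\frac P{a_1-a_2},\qquad
\frac{c_1-c_2}{a_1-a_2}=\frac{1+\theta}m,
\]
the remaining moment is
\[
\mu_1=\delta P\Big(1+2\,\frac{c_1-c_2}{a_1-a_2}\Big)+O(\e^3)=\frac P6\lambda k_{m-1}\e^2+O(\e^3).
\]
By (\ref{taylor}), $G/\mu_0=\G+\frac P6\e^3(\G'''+\lambda k_{m-1}\G')+O(\e^4)$.

It remains to apply Lemma \ref{norm}. The Leibniz rule gives $\tr(k_{m-1}\G')=\binom{m+1}2k_{m-1}'$. Only $j=m-2,m-1,m$ contribute to $\tr\G'''$. By $L\G=0$ and its first two derivatives, they contribute $-k_{m-2}-ik_{m-1}'$ with $i=0,1,2$. This gives $r_0$. By (\ref{Q3}), the limit is $Q_3\G$ exactly when $\lambda=3/(m+1)$, that is, when $\theta=m^2/4-1$.
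\end{proof}

The resulting Diophantine problem can be solved by linear algebra.

\begin{theorem}\label{exist}
For every $m\ge3$ and every rational $\theta>0$, there are infinitely many non-proportional choices of the integers in (\ref{T3}) that satisfy (\ref{cond}) and have this value of $\theta$. In particular, the third AGD flow in $\RP^m$ is discretized, without drift, by intersecting one plane and two hyperplanes.
\end{theorem}

\begin{proof}
Neither (\ref{cond}) nor $\theta$ changes when all indices are multiplied by one number, so rational solutions suffice. We seek them by subtracting a number $\beta$ from every entry of
\[
(a_1,a_2,a_3)=(1,-1,0),\qquad Z_1=\{t+\theta,\zeta\}\cup Y,\qquad Z_2=\{t-\theta,\zeta\}\cup Y,
\]
where $Y$ has $m-3$ elements. The value of $\theta$ is then the prescribed one, and (\ref{cond}) reads
\begin{equation}\label{lin}
U\Big(1+\frac1\zeta\Big)=1+\frac1\beta,\qquad V\Big(1-\frac1\zeta\Big)=1-\frac1\beta,
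\end{equation}
with
\[
U=\Big(1+\frac1{t+\theta}\Big)\prod_{y\in Y}\Big(1+\frac1y\Big),\qquad
V=\Big(1-\frac1{t-\theta}\Big)\prod_{y\in Y}\Big(1-\frac1y\Big).
\]
This is a linear system for $1/\zeta$ and $1/\beta$, with determinant $U-V$. If the products over $Y$ are replaced by $1$, the determinant is $2t/(t^2-\theta^2)$ and the solution is $\zeta=t/\theta$, $\beta=t/(\theta+1)$.

Choose a rational $t$ for which the seven numbers $0$, $\pm1$, $t\pm\theta$, $t/\theta$, $t/(\theta+1)$ are distinct. This excludes finitely many $t$. Then let $Y$ consist of $m-3$ sufficiently large distinct integers. The products over $Y$ are close to $1$, so (\ref{lin}) has a rational solution close to the one above. The numbers $0,\pm1,t\pm\theta,\zeta,\beta$ and the elements of $Y$ are thus all distinct, and the data are admissible in (\ref{T3}).

Finally, $t+\theta$ is one of the scale-invariant ratios $(z-a_3)/(a_1-a_3)$, $z\in Z_1$. Varying $t$ therefore gives infinitely many non-proportional solutions.
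\end{proof}

\subsubsection{Three planes in $\RP^3$}

We recover \cite[Theorem 4.6]{MB}, under the nondegeneracy conditions imposed there.

\begin{theorem}
Let $a,b,c$ be nonzero integers with $c\ne a$, $a\ne1$, $b\ne-1$, such that each triple below has distinct entries. The map
\[
T(x_n)=\langle-c,a,b\rangle\cap\langle c,-a,b\rangle\cap\langle c,-1,ab\rangle
\]
discretizes the third AGD flow in $\RP^3$ if and only if
\[
\frac{c-1+a(b-1)}{b-c}=-\frac54 .
\]
\end{theorem}

\begin{proof}
Take $(a_1,a_2,a_3)=(b,c,-a)$, $Z_1=\{-c,a\}$ and $Z_2=\{-1,ab\}$. By the hypotheses, neither $Z_j$ contains an $a_i$. For $m=3$, the conditions (\ref{cond}) say that the elements of $Z_1$ have product $a_2a_3$ and those of $Z_2$ have product $a_1a_3$. Both hold here. The displayed fraction is $-\theta$, and Proposition \ref{third} requires $\theta=5/4$.
\end{proof}

\subsubsection{Planes and hyperplanes in $\RP^4$}

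Here $\lambda=(3+\theta)/10$, and the third AGD flow has $\lambda=3/5$, $\theta=3$. Theorem \ref{exist} thus gives the existence and non-uniqueness asserted in \cite[Theorem 4.9]{MB}. With $\theta=51$ it also gives the value $\lambda=27/5$ printed there. That value stems from the coefficient of $k_3^2D^{-3}$ in $L^{1/5}$, which should be $-2/25$.

A small example of a discretization is
\[
T(x_n)=\langle1,2,3\rangle\cap\langle-6,-5,-4,1\rangle\cap\langle-4,-3,-2,3\rangle .
\]
With $(a_1,a_2,a_3)=(1,3,2)$, the conditions (\ref{cond}) are $\frac{9\cdot8\cdot7}{8\cdot7\cdot6}=\frac32$ and $\frac{5\cdot4\cdot3}{6\cdot5\cdot4}=\frac12$, and $\theta=\frac{-15+9}{1-3}=3$. Hence $\G_\e=\G+\e^3Q_3\G+O(\e^4)$.

By section 4.1, a line and a hyperplane never have a third order limit. The obstruction for two planes, \cite[Theorem 4.8]{MB}, is the case $\theta=0$ of our formula.

\begin{theorem}
Let $T$ be the intersection of two planes in $\RP^4$, each spanned by three vertices. Suppose that $T$ is not a shift of indices and that $\G_\e=\G+o(\e^2)$. Then, after a rescaling of time, its limit is $\G_t=\G'''+\frac3{10}k_3\G'+r_0\G$, which is not the realization of the third AGD flow.
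\end{theorem}

\begin{proof}
The two triples of indices are disjoint, since a common vertex would be the point of intersection. One of them omits $0$. Call it $\{a_1,a_2,a_3\}$ and call the other $Z$. The hyperplanes $\langle a_1,Z\rangle$ and $\langle a_2,Z\rangle$ are distinct by Lemma \ref{hyp}, so they meet in $\langle Z\rangle$. Thus $T$ is the map (\ref{T3}) with $Z_1=Z_2=Z$, and Proposition \ref{third} applies with $\theta=0$ and $\lambda=3/10$.
\end{proof}

\end{document}
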